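\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}[thm]{Example}
\newcommand{\bS}{\mathbf S}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bE}{\mathbf E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\ue}{\underline e}
\newcommand{\uf}{\underline f}
\newcommand{\LCd}{LCd{\preceq}}
\newcommand{\LCdE}{LCd{\preceq}E}
\newcommand{\LDCE}{LDC{\preceq}E}
\newcommand{\head}[1]{\medskip\par\noindent\textbf{#1}\ }

\title{Reading All, Telling Some:\\ Finite Models and Limits for Logics of Epistemic Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Baltag and Smets axiomatized the logic of common distributed knowledge, epistemic comparison and semi-public reading actions, and proved it decidable. We extend their theorem to \emph{arbitrary reading events}, such as secret hacking, and prove the completeness conjecture with which their paper ends. We show that these logics have the \emph{finite model property} for the intended semantics. In the semi-public case, models of exponential size suffice and satisfiability is EXPTIME-complete. We also answer their question about \emph{public announcements}: the resulting logic is decidable if and only if there are at most two agents. With three agents and common knowledge, it has no recursive axiomatization.
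\end{abstract}

\section{Introduction}

This paper is about two ways of passing on information. An agent can open her whole database to others, or she can tell them one particular thing that she knows. Both actions may change who knows at least as much as whom. We show that reasoning about such changes is decidable for the first kind of action, however secretly it is performed, and undecidable for the second.

\medskip

Our starting point is the work of Baltag and Smets \cite{BS20}. Their static logic has comparisons $B\preceq C$ between groups and a modality $Cd$ for common distributed knowledge. Their main theorem gives a complete axiomatization and a decision procedure for this logic, and for its extension with \emph{semi-public} reading actions, in which it is common knowledge who reads whose database. Three matters are left unsettled there.

The first is secrecy. For arbitrary reading events, \cite{BS20} states that $Cd$ has no reduction law, and only conjectures a complete system for common knowledge. We show that $Cd$ does have a reduction law, and we prove the conjecture. The second is finiteness. The proof in \cite{BS20} yields finite \emph{pseudo-models}, but the actual models it builds are infinite. We replace unravelling by a finite construction of polynomial size. The third is the effect of ordinary public announcements, which a footnote of \cite{BS20} suggests might destroy decidability. We determine exactly for which numbers of agents they do.

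\medskip

Section \ref{prelim} recalls the framework. Section \ref{events} gives the reduction law and the completeness theorem, Section \ref{small} deals with finite models and complexity, and Section \ref{announce} with announcements. Section \ref{compare} discusses related work. The longer proofs are in the Appendices.

\section{Preliminaries}\label{prelim}

The notions in this section come from \cite{BS20}. We fix a finite set $A$ of agents; constants in $O(\cdot)$ may depend on $A$. A \emph{group} is a non-empty subset of $A$ (as in \cite{BS26}), and a \emph{family} is a non-empty set of groups. We omit the brackets of singleton groups.

An \emph{epistemic model} $\bS$ consists of a set $S$ of states, equivalence relations $\sim_a$ for $a\in A$, and a valuation of the atoms. For groups $B$ and families $\cB$, put
$$\sim_B\ :=\ \bigcap_{b\in B}\sim_b,\qquad\qquad \sim^{\cB}\ :=\ \Big(\bigcup_{B\in\cB}\sim_B\Big)^*,$$
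and write $[s]_B$ and $[s]^\cB$ for the corresponding classes. The static language $\LCd$ is given by
$$\varphi\ ::=\ p\mid B\preceq C\mid\neg\varphi\mid\varphi\wedge\varphi\mid Cd_\cB\varphi .$$
Here $s\models B\preceq C$ iff $[s]_B\subseteq[s]_C$, and $s\models Cd_\cB\varphi$ iff $\varphi$ holds throughout $[s]^\cB$. Distributed knowledge $D_B$, individual knowledge $K_b$ and common knowledge $C_B$ are the cases $\cB=\{B\}$, $\cB=\{\{b\}\}$ and $\cB=\{\{b\}:b\in B\}$. In the last case we write $\sim^B$ for $\sim^\cB$. The language $LDC{\preceq}$ has only $D_B$ and $C_B$ as modalities.

\head{Reading events.} A \emph{reading event model} $\bE$ is a finite set $E$ with equivalence relations $\sim_a$, together with a set $\ue(a)\subseteq A$ for each $e\in E$ and $a\in A$: the agents whose databases $a$ reads during $e$. We require that $a\in\ue(a)$, and that $e\sim_a f$ implies $\ue(a)=\uf(a)$. Put $\ue(B):=\bigcup_{b\in B}\ue(b)$. The updated model $\bS\otimes\bE$ has state set $S\times E$ and the valuation of the first coordinate. Its relations are defined for singletons $B$, and then hold for all groups $B$, by
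\begin{equation}\label{product}
(s,e)\sim_B(t,f)\quad\text{iff}\quad s\sim_{\ue(B)}t\ \text{ and }\ e\sim_B f .
\end{equation}
We put $s\models_\bS[e]\varphi$ iff $(s,e)\models_{\bS\otimes\bE}\varphi$. An event is \emph{semi-public} if it is the only event of its model.

The \emph{composition} $\bE_1;\bE_2$ consists of the pairs $e;f$ with $e\in E_1$ and $f\in E_2$. We have $e;f\sim_a e';f'$ iff $e\sim_{\uf(a)}e'$ and $f\sim_a f'$, and $\underline{e;f}(a):=\ue(\uf(a))$. The models $\bS\otimes(\bE_1;\bE_2)$ and $(\bS\otimes\bE_1)\otimes\bE_2$ are isomorphic.

Fix any class of event models closed under composition, for instance all of them. Adding the modalities $[e]$ for its events to the two static languages gives $\LCdE$ and $\LDCE$. In the length $|\varphi|$ of a formula, each occurrence of $[e]$ counts with the size of its event model.

\head{Axioms.} Table \ref{axioms} collects the axioms and rules that we need from \cite{BS20}. A modality is \emph{normal} if it has the Necessitation rule and the Distribution axiom. We write $B\preceq^eC$ if $f\sim_B e$ implies $f\sim_C e$ for all events $f$, and we put $\bot:=\neg(A\preceq A)$.

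\begin{table}[ht]
\centering\small
\begin{tabular}{ll}
\toprule
\textbf{(I)} & Classical propositional logic, and $S5$ for each $D_B$\\[1mm]
\textbf{(II)} Inclusion & $B\preceq C$, if $C\subseteq B$\\
Additivity & $(B\preceq C\wedge B\preceq C')\to B\preceq C\cup C'$\\
Transitivity & $(B\preceq C\wedge C\preceq C')\to B\preceq C'$\\
Known Superiority & $B\preceq C\to D_B(B\preceq C)$\\
Knowledge Transfer & $B\preceq C\to(D_C\varphi\to D_B\varphi)$\\[1mm]
\textbf{(III)} & $Cd_\cB$ is normal\\
Fixed Point & $Cd_\cB\varphi\to\varphi\wedge\bigwedge_{B\in\cB}D_BCd_\cB\varphi$\\
Induction & $Cd_\cB(\varphi\to\bigwedge_{B\in\cB}D_B\varphi)\to(\varphi\to Cd_\cB\varphi)$\\[1mm]
\textbf{(IV)} & $[e]$ is normal\\
Reduction laws & $[e]p\leftrightarrow p$,\quad $[e]\neg\varphi\leftrightarrow\neg[e]\varphi$,\quad $[e](\varphi\wedge\psi)\leftrightarrow[e]\varphi\wedge[e]\psi$\\
 & $[e](B\preceq C)\leftrightarrow\ue(B)\preceq\ue(C)$ if $B\preceq^eC$;\quad $[e](B\preceq C)\leftrightarrow\bot$ otherwise\\
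 & $[e]D_B\varphi\leftrightarrow\bigwedge_{f\sim_Be}D_{\ue(B)}[f]\varphi$\\
\bottomrule
\end{tabular}
\caption{Axioms and rules. All are sound \cite{BS20}.}\label{axioms}
\end{table}

\section{Hacking needs no new operators}\label{events}

To evaluate $Cd_\cB$ after an event, we follow paths in $\bS\otimes\bE$. It may seem that we must record which event each step passes through. But reading events have no preconditions, so a path can wander through the event model while standing still in $\bS$. All that matters is which groups are read \emph{somewhere} among the reachable events. So we put
$$\cB^e\ :=\ \{\uf(B)\ :\ f\sim^\cB e,\ B\in\cB\}.$$

\begin{prop}\label{law}
The following \emph{Reduction Law for $Cd$} is valid for every reading event $e$:
$$[e]\,Cd_\cB\,\varphi\quad\longleftrightarrow\quad Cd_{\cB^e}\bigwedge_{f\sim^\cB e}[f]\varphi .$$
\end{prop}

\begin{proof}
It suffices to show that $[(s,e)]^\cB=[s]^{\cB^e}\times[e]^\cB$. The inclusion from left to right follows from (\ref{product}), by induction along a path. For the converse, note that (\ref{product}) allows two kinds of move for $B\in\cB$: from $(t,f)$ to $(t,g)$ when $f\sim_Bg$, and from $(t,f)$ to $(t',f)$ when $t\sim_{\uf(B)}t'$. Moves of the first kind take the second coordinate anywhere in $[e]^\cB$. So we can imitate any step $t\sim_{\uf(B)}t'$ with $f\in[e]^\cB$, by first moving to $f$ and then making a move of the second kind. Having reached the desired state, we move to the desired event.
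\end{proof}

\begin{exam}[Whom did he hack?]\rm
Agent $b$ reads either $a$'s database (event $e$) or $c$'s database (event $f$), and only he knows which. For $\cB=\{\{a\},\{b\}\}$ we get $\cB^e=\{\{a\},\{a,b\},\{b,c\}\}$. Since ${\sim_{\{a,b\}}}\subseteq{\sim_a}$, the law gives
$$[e]C_{\{a,b\}}\,p\ \longleftrightarrow\ Cd_{\{\{a\},\{b,c\}\}}\,p .$$
So $c$'s information matters, although in the actual event nobody else reads it.
\end{exam}

\head{Two proof systems.} The system $\mathbf{\LCdE}$ consists of Table \ref{axioms} and the Reduction Law for $Cd$. The system $\mathbf{\LDCE}$, for the language without $Cd$, is the one in the Conjecture of \cite{BS20}. It consists of groups (I), (II) and (IV), group (III) for the operators $C_B$, the \emph{Composition Axiom} $[e][f]\varphi\leftrightarrow[e;f]\varphi$, and the \emph{Dynamic Induction Rule}:
\begin{quote}
from $\eta_f\to[f]\varphi\wedge D_{\uf(b)}\eta_g$, for all $f\sim^Be$, $b\in B$ and $g\sim_bf$, infer $\eta_e\to[e]C_B\varphi$.
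\end{quote}

\begin{thm}\label{complete}
\begin{enumerate}
\item The system $\mathbf{\LCdE}$ is sound and weakly complete. Every formula of $\LCdE$ is provably equivalent to a formula of $\LCd$.
\item The system $\mathbf{\LDCE}$ is sound and weakly complete.
\end{enumerate}
\end{thm}

The proof is in Appendix \ref{app-complete}. Part 1, restricted to semi-public events, is the completeness theorem of \cite{BS20}. Part 2 is their Conjecture. Our proof uses the Dynamic Induction Rule only with all $\eta_f$ equal, so this simpler rule is enough.

\section{Small worlds are enough}\label{small}

A pseudo-model treats the relations $\sim_B$ and the comparisons as primitive. To turn it into a model, we must make each $\sim_B$ the intersection of the individual relations, while keeping every stipulated comparison true. We repair one group $G$ at a time. Each state receives a list of numbers whose sum, up to a publicly known offset, encodes its $\sim_G$-class. The numbers are made visible to the agents in such a way that the members of $G$ together see all of them, and no comparison is disturbed. The list can be given a length that depends only on $A$, so the model is only polynomially larger than the pseudo-model (Proposition \ref{cover}). This leads to the following strengthening of the decidability theorem of \cite{BS20}.

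\begin{thm}\label{fmp}
\begin{enumerate}
\item Every satisfiable formula $\varphi$ of $\LCdE$ holds in a finite epistemic model with $2^{2^{O(|\varphi|)}}$ states, and satisfiability is in 2EXPTIME.
\item If all events in $\varphi$ are semi-public, in particular if $\varphi$ is static, then $2^{O(|\varphi|)}$ states suffice. Satisfiability for these formulas is in EXPTIME, and is EXPTIME-complete if $|A|\ge2$.
\end{enumerate}
\end{thm}

The proof is in Appendix \ref{app-size}. The constant in our bound on model size grows very fast with $|A|$. We do not know whether the bounds in part 1 are optimal.

\section{Tell us something you know}\label{announce}

We now add public announcements. As usual, $s\models[!\theta]\varphi$ means that, if $s\models\theta$, then $\varphi$ holds at $s$ in the restriction of the model to the states satisfying $\theta$. Let $L^!$ be the extension of $\LCdE$ with these operators.

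\begin{exam}[Telling one fact]\rm
Let $x,y$ be agents and $r$ an atom. The formula
$$[!K_yr]\,(x\preceq y)$$
says that, once $y$ has announced that she knows $r$, agent $x$ knows everything that $y$ knows. At a state satisfying $K_yr$, it holds iff the current $x$-class meets \emph{only one} $y$-class in which $r$ is known. So announcements let us express uniqueness, and uniqueness can force two different paths to meet.
\end{exam}

\begin{thm}\label{limit}
\begin{enumerate}
\item If $|A|\le2$, then satisfiability for $L^!$ is decidable.
\item If $|A|\ge3$, then satisfiability is $\Pi^0_1$-complete for the fragment of $L^!$ whose only epistemic modalities are the $D_B$. Hardness already holds for formulas built from atoms and formulas $[!K_yr](x\preceq y)$, using Boolean connectives and individual knowledge.
\item If $|A|\ge3$, then satisfiability for $L^!$ is $\Sigma^1_1$-complete. Hardness already holds with individual knowledge, individual comparisons, announcements and one operator $C_{\{b,c\}}$. So the validities of this fragment are not recursively enumerable.
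\end{enumerate}
\end{thm}

The proof is in Appendix \ref{app-announce}. In part 2, the hard formulas have no reading events, no group operators and no nested announcements. Part 3 shows that, from three agents on, Theorem \ref{complete} has no analogue for any effective extension of the language that contains announcements.

\section{Comparison with other work}\label{compare}

The closest work is \cite{BS20}, from which we take the languages, the pseudo-models and the relations between types. Individual comparisons go back to \cite{DHK}, event models to \cite{BMS}, and the use of a richer static language to obtain reduction laws for common knowledge to \cite{BEK}.

Baltag and Smets have since studied more general data-exchange events. According to the account in \cite{BS26}, the logic of \cite{BS24} handles arbitrary such events, with distributed knowledge and polyadic generalizations of common knowledge indexed by events. Proposition \ref{law} shows that, for reading events, the unary operator $Cd$ is enough. The logics of \cite{BS25,BS26} have announcements and conditional knowledge of the value of a variable, and \cite{BS26} proves decidability. This does not conflict with Theorem \ref{limit}: knowing the value of $y$'s variables does not force $x\preceq y$. We know of no earlier proof of Theorem \ref{complete}(2).

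The static fragment with only $D_B$ and $\preceq$ is a variant of the dependence logic LFD \cite{BvB}. Koudijs \cite{Kou} proved the finite model property for LFD using Herwig's theorem, and LFD with a fixed finite set of variables is EXPTIME-complete \cite{BCK}. Theorem \ref{fmp} covers common distributed knowledge and events as well, and has an elementary proof. Finite covers as a substitute for unravelling are familiar from guarded logics \cite{Otto,BGO}, and our checksums are in the spirit of homology covers of graphs. The additional difficulty here is to preserve the local comparisons. Our decision procedure is Pratt's elimination method \cite{Pratt}.

LFD becomes undecidable when equality between variables is added \cite{GP}. Our reduction uses no equality. Since each of its atoms describes the information of a single agent, it also shows that LFD with announcements is undecidable with three variables and unary predicates. Closing the squares of a grid by functionality is a standard device (see e.g.\ \cite{Gr}), and our use of one class that meets the whole grid resembles the spy points of hybrid logic \cite{BlS}.

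\appendix

\section{Completeness and finite models}

\subsection{From pseudo-models to finite models}

A \emph{closure operator} is a map $\kappa$ from groups to groups such that $B\subseteq\kappa(B)$, and $C\subseteq\kappa(B)$ implies $\kappa(C)\subseteq\kappa(B)$. A \emph{pseudo-model} is a non-empty set with an equivalence relation $\sim_B$ for each group $B$ and a closure operator $\kappa_s$ for each state $s$, such that
\begin{equation}\tag{P}
\text{if } s\sim_Bt,\text{ then }\kappa_s(B)=\kappa_t(B),\text{ and } s\sim_Ct\text{ for all groups }C\subseteq\kappa_s(B).
\end{equation}
We read $C\subseteq\kappa_s(B)$ as ``$B\preceq C$ is stipulated at $s$''. Valuations will be added later. A group $B$ is \emph{exact} if ${\sim_B}=\bigcap_{b\in B}\sim_b$. The inclusion from left to right always holds, by (P).

A \emph{homomorphism} is a map $h$ such that $\kappa_{h(s)}=\kappa_s$, and $s\sim_Bt$ implies $h(s)\sim_Bh(t)$. A \emph{cover} is a surjective homomorphism with the \emph{back} property: if $h(s)\sim_Bt'$, then $t'=h(t)$ for some $t\sim_Bs$. Covers are closed under composition.

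\head{Cells.} A \emph{cell} of a pseudo-model $\bN$ is a pair $(C,X)$, where $X$ is a $\sim_C$-class and $\kappa_m(C)=C$ for $m\in X$. For a state $m$ and a group $B$, let
$$U(m,B)\ :=\ \{\text{cells }(C,X)\ :\ B\subseteq C\text{ and }X\subseteq[m]_B\}.$$
These will index the numbers that $B$ cannot see at $m$. Clearly $U(m,B)$ depends only on $B$ and $[m]_B$.

\begin{lem}\label{cells}
\begin{enumerate}
\item If $B'\subseteq\kappa_m(B)$, then $U(m,B)\subseteq U(m,B')$.
\item If $B$ is exact in $\bN$, then $U(m,B)=\bigcap_{b\in B}U(m,b)$.
\item The pair $(\kappa_m(B),[m]_B)$ is a cell in $U(m,B)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $(C,X)\in U(m,B)$ and pick $m'\in X$. Then $B'\subseteq\kappa_m(B)=\kappa_{m'}(B)\subseteq\kappa_{m'}(C)=C$. Also $X\subseteq[m]_B\subseteq[m]_{B'}$, by (P).

(2) This is immediate from $[m]_B=\bigcap_{b\in B}[m]_b$.

(3) Put $C:=\kappa_m(B)$, so that $\kappa_m(C)=C$. Applying (P) in both directions gives $[m]_C=[m]_B$. By (P) again, $\kappa_{m'}(C)=C$ for all $m'$ in this class.
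\end{proof}

\begin{lem}[Repairing one group]\label{repair}
Let $h:\bS\to\bN$ be a homomorphism of finite pseudo-models, where $\bS$ has $n$ states and $\bN$ has $k$ cells. For every group $G$ there is a cover $\bS'\to\bS$, with at most $n^{k+1}$ states, such that $G$ is exact in $\bS'$, and so is every group that is exact in both $\bS$ and $\bN$.
\end{lem}

\begin{proof}
Let $I$ be the set of cells $(C,X)$ of $\bN$ with $G\not\subseteq C$. Choose $\ell:S\to\mathbb Z_n$ such that $\ell(s)=\ell(t)$ iff $s\sim_Gt$. The states of $\bS'$ are all pairs $(s,x)$ with $s\in S$ and $x:I\to\mathbb Z_n$. Put $\kappa_{(s,x)}:=\kappa_s$, and define the \emph{checksum}
$$\delta(s,x)\ :=\ \ell(s)-\sum_{H\in I}x(H).$$
Let $(s,x)\sim_B(t,y)$ hold iff
$$\text{(i) } s\sim_Bt,\qquad\text{(ii) } x\text{ and }y\text{ agree on }I\setminus U(h(s),B),\qquad\text{(iii) }\delta(s,x)=\delta(t,y).$$
This is an equivalence relation, because (i) implies $U(h(s),B)=U(h(t),B)$. Condition (P) follows from (P) for $\bS$ and Lemma \ref{cells}(1). The first projection is a surjective homomorphism.

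\emph{Back property.} Let $(s,x)$ and $t\sim_Bs$ be given. If $G\subseteq\kappa_s(B)$, then $\ell(s)=\ell(t)$, so $(s,x)\sim_B(t,x)$. Otherwise, by Lemma \ref{cells}(3), the cell $H=(\kappa_s(B),[h(s)]_B)$ lies in $I\cap U(h(s),B)$. Obtain $y$ from $x$ by adding $\ell(t)-\ell(s)$ at $H$. Then $(s,x)\sim_B(t,y)$.

\emph{Exactness of $G$.} Suppose $(s,x)\sim_b(t,y)$ for all $b\in G$. For each $(C,X)\in I$ there is some $b\in G\setminus C$, and then $(C,X)\notin U(h(s),b)$. Hence $x=y$, by (ii). Now (iii) gives $\ell(s)=\ell(t)$, that is, $s\sim_Gt$. So $(s,x)\sim_G(t,y)$.

\emph{Preservation of exactness.} Suppose $B$ is exact in $\bS$ and $\bN$, and $(s,x)\sim_b(t,y)$ for all $b\in B$. Then (i) holds for $B$ by exactness in $\bS$, and (ii) holds by Lemma \ref{cells}(2). Condition (iii) does not depend on the group.
\end{proof}

\begin{prop}\label{cover}
There is a number $K$, depending only on $A$, such that every pseudo-model $\bS$ with $n$ states has a cover $\bM\to\bS$ with at most $(n+1)^K$ states in which all groups are exact and
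$$[u]_B\subseteq[u]_C\quad\text{iff}\quad C\subseteq\kappa_u(B).$$
\end{prop}

\begin{proof}
\emph{Step 1: a pseudo-model that depends only on $A$.} Let the states of $\bN_0$ be all closure operators, each serving as its own closure operator. Put $\kappa\sim_B\lambda$ iff $\kappa(C)=\lambda(C)$ for all groups $C\subseteq\kappa(B)$. This implies $\kappa(B)=\lambda(B)$, so $\sim_B$ is an equivalence relation. Condition (P) holds because $C\subseteq\kappa(B)$ implies $\kappa(C)\subseteq\kappa(B)$. By (P) for $\bS$, the map $s\mapsto\kappa_s$ is a homomorphism $\bS\to\bN_0$.

Starting from $\bN_0$, apply Lemma \ref{repair} once for each group, taking $h$ to be the identity of the current pseudo-model. This gives a finite cover $\bN\to\bN_0$ in which all groups are exact. Let $k$ be the number of cells of $\bN$.

\emph{Step 2: linking $\bS$ to $\bN$.} Let $\bS_1$ consist of the triples $(s,m,z)$ with $s\in S$, $m\in N$, $\kappa_s=\kappa_m$ and $z\in\{0,1\}^A$. Such a triple has closure operator $\kappa_s$. Put $(s,m,z)\sim_B(t,m',z')$ iff $s\sim_Bt$, $m\sim_Bm'$, and $z,z'$ agree on $\kappa_s(B)$. This is a pseudo-model, and its second projection is a homomorphism to $\bN$.

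The first projection is a cover of $\bS$. It is surjective because $\bN\to\bN_0$ is. If $(s,m,z)$ and $t\sim_Bs$ are given, then $\kappa_s\sim_B\kappa_t$ in $\bN_0$. So there is $m'\sim_Bm$ with $\kappa_{m'}=\kappa_t$, and $(t,m',z)$ is as required.

Moreover, if $c\notin\kappa_s(B)$, then changing $z(c)$ gives a state that is $\sim_B$-related but not $\sim_c$-related to $(s,m,z)$. This property passes to every cover of $\bS_1$: lift the witness by the back property, and use that homomorphisms preserve $\sim_c$.

\emph{Step 3: repairing all groups.} Starting from $\bS_1$, apply Lemma \ref{repair} once for each group. This time we always take $h$ to be the composite homomorphism to $\bN$. All groups are exact in $\bN$, so a repaired group stays exact. The result $\bM$ covers $\bS$, has only exact groups, and has at most $(2^{|A|}|N|\,n)^{(k+1)^{2^{|A|}}}$ states. If $C\subseteq\kappa_u(B)$, then $[u]_B\subseteq[u]_C$ by (P). Otherwise pick $c\in C\setminus\kappa_u(B)$. The witness from Step 2 lies in $[u]_B$ but not in $[u]_c\supseteq[u]_C$.
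\end{proof}

With any valuation, $\bM$ is thus an epistemic model whose group relations and comparisons are the stipulated ones.

\subsection{Types}

A \emph{described list} is a sequence of formulas $\alpha_1,\dots,\alpha_n$, in which each $\alpha_i$ comes with a \emph{description} of one of the forms
$$p,\qquad B\preceq C,\qquad\neg\alpha_j,\qquad\alpha_j\wedge\alpha_k,\qquad Cd_\cB\alpha_j\qquad\quad(j,k<i),$$
and is semantically equivalent to it. For example, the subformulas of a static formula form such a list, each being its own description.

Given a described list, let $\Sigma$ consist of all $\alpha_i$, all $D_B\alpha_i$ and all comparisons. So $|\Sigma|=O(n)$. A \emph{type} is a set $T\subseteq\Sigma$ such that:
\begin{itemize}
\item[(T1)] for some closure operator $\kappa_T$, we have $(B\preceq C)\in T$ iff $C\subseteq\kappa_T(B)$;
\item[(T2)] an entry described as $B\preceq C$, $\neg\alpha_j$ or $\alpha_j\wedge\alpha_k$ is in $T$ iff, respectively, $(B\preceq C)\in T$, $\alpha_j\notin T$, or $\alpha_j,\alpha_k\in T$; entries described by the same atom are all in $T$ or all outside it;
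\item[(T3)] if $D_B\alpha_i\in T$, then $\alpha_i\in T$;
\item[(T4)] if $\alpha_i\in T$ is described as $Cd_\cB\alpha_j$, then $\alpha_j\in T$ and $D_B\alpha_i\in T$ for all $B\in\cB$.
\end{itemize}
Put $T\sim_BW$ iff, for every group $C\subseteq\kappa_T(B)$, the types $T$ and $W$ contain the same formulas of the forms $C\preceq C'$ and $D_C\alpha_i$. As for $\bN_0$ above, this makes every non-empty set of types a pseudo-model.

A set $\cX$ of types is \emph{saturated} if the following holds. Whenever $T\in\cX$ omits an entry described as $Cd_\cB\alpha_j$, there is a path inside $\cX$, with steps $\sim_B$ for $B\in\cB$, from $T$ to a type that omits $\alpha_j$.

\begin{lem}[Truth Lemma]\label{truth}
For every non-empty saturated set $\cX$ there are an epistemic model $\bM$ with $2^{O(n)}$ states and a surjection $\pi:M\to\cX$ such that $u\models\alpha_i$ iff $\alpha_i\in\pi(u)$.
\end{lem}

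\begin{proof}
Take the cover $\pi:\bM\to\cX$ of Proposition \ref{cover}. Make $p$ true at $u$ iff $\pi(u)$ contains an entry described as $p$. We use induction on $i$, evaluating $\alpha_i$ through its description. Atoms and Boolean cases follow from (T2). Comparisons follow from (T1), (T2) and Proposition \ref{cover}.

Let $\alpha_i$ be described as $Cd_\cB\alpha_j$. If $\alpha_i\in T$ and $T\sim_BW$ with $B\in\cB$, then $D_B\alpha_i$ is in $T$ by (T4), hence in $W$, and so $\alpha_i\in W$ by (T3). Thus, if $\alpha_i\in\pi(u)$, then $\pi(v)$ contains $\alpha_i$, and therefore $\alpha_j$, for all $v\sim^\cB u$. By the induction hypothesis, $u\models Cd_\cB\alpha_j$. If $\alpha_i\notin\pi(u)$, lift the path given by saturation, using the back property. It ends at some $v\sim^\cB u$ with $\alpha_j\notin\pi(v)$, so $u\not\models Cd_\cB\alpha_j$.
\end{proof}

\subsection{Completeness}\label{app-complete}

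Both systems are sound. For $\mathbf{\LCdE}$ this follows from Proposition \ref{law}. The Composition Axiom holds by the isomorphism in Section \ref{prelim}. If the premises of the Dynamic Induction Rule are valid and $s\models\eta_e$, then induction along paths shows that $t\models\eta_g$ whenever $(s,e)\sim^B(t,g)$. Hence $(t,g)\models\varphi$ for all these states, so the rule is sound too.

Let $\vdash$ be provability in either system, and let all formulas below belong to its language. Call $\gamma$ a \emph{$\cB$-closure of $\alpha$} if:
\begin{itemize}
\item[(C1)] $\gamma$ is semantically equivalent to $Cd_\cB\alpha$;
\item[(C2)] $\vdash\gamma\to\alpha\wedge\bigwedge_{B\in\cB}D_B\gamma$;
\item[(C3)] for all $\eta$, if $\vdash\eta\to\alpha\wedge\bigwedge_{B\in\cB}D_B\eta$, then $\vdash\eta\to\gamma$.
\end{itemize}
By $S5$, $D_B\alpha$ is a $\{B\}$-closure of $\alpha$. By group (III), $Cd_\cB\alpha$ is a $\cB$-closure of $\alpha$ whenever $Cd_\cB$ is in the language. For (C3), Necessitation and Induction give $\vdash\eta\to Cd_\cB\eta$, and normality gives $\vdash Cd_\cB\eta\to Cd_\cB\alpha$.

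A formula is \emph{grounded} if it occurs in a described list in which every entry described as $Cd_\cB\alpha_j$ is a $\cB$-closure of $\alpha_j$, and every other entry is provably equivalent to its description. Atoms and comparisons are grounded. Concatenating and extending lists shows that grounded formulas are closed under $\neg$, $\wedge$, provable equivalence and taking $\cB$-closures.

\begin{lem}\label{grounded}
Every consistent grounded formula is satisfiable.
\end{lem}

\begin{proof}
Fix a list witnessing groundedness. Let $\cX$ consist of the sets $\Gamma\cap\Sigma$, for $\Gamma$ maximally consistent. One of them contains the given formula. They are types: (T1) follows from Inclusion, Additivity and Transitivity, with $\kappa_T(B)=\{c:(B\preceq c)\in T\}$; (T2) from the provable equivalences; (T3) from $S5$; and (T4) from (C2). By Lemma \ref{truth}, it remains to show that $\cX$ is saturated.

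Let $\widehat T$ be the conjunction of the members of $T$ and the negations of the members of $\Sigma\setminus T$. Then $\vdash\bigvee_{T\in\cX}\widehat T$.

\smallskip\noindent\emph{Claim.} If $T,W\in\cX$ and $T\not\sim_BW$, then $\vdash\widehat T\to D_B\neg\widehat W$.

\smallskip\noindent\emph{Proof of Claim.} There are a group $C\subseteq\kappa_T(B)$ and a formula $\beta$, of the form $C\preceq C'$ or $D_C\alpha_i$ or the negation of one of these, with $\vdash\widehat T\to\beta$ and $\vdash\beta\to\neg\widehat W$. Known Superiority and $S5$ give $\vdash\beta\to D_C\beta$. (In $S5$, $\vdash\xi\to D_C\xi$ implies $\vdash\neg\xi\to D_C\neg\xi$.) Since $(B\preceq C)\in T$, Knowledge Transfer gives $\vdash\widehat T\to D_B\beta$, and the Claim follows.

\smallskip
Now let $\alpha_i$ be described as $Cd_\cB\alpha_j$. Let $\mathcal Y$ be the $\sim^\cB$-class of $T$ in $\cX$, and suppose all its members contain $\alpha_j$. Put $\eta:=\bigvee_{W\in\mathcal Y}\widehat W$. Then $\vdash\eta\to\alpha_j$. For $B\in\cB$, the Claim gives $\vdash\eta\to D_B\neg\widehat V$ for every $V\in\cX\setminus\mathcal Y$, and so $\vdash\eta\to D_B\eta$. By (C3), $\vdash\eta\to\alpha_i$. Hence $\alpha_i\in T$, as required.
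\end{proof}

\begin{lem}\label{dynclosure}
In $\mathbf{\LDCE}$, the formula $\gamma:=[e]C_B\varphi$ is a $\cB$-closure of $\alpha:=\bigwedge_{f\sim^Be}[f]\varphi$, where $\cB:=\{\uf(b):f\sim^Be,\ b\in B\}$.
\end{lem}

\begin{proof}
Condition (C1) is Proposition \ref{law}. Condition (C3) is the Dynamic Induction Rule with all $\eta_f$ equal to $\eta$.

For (C2), let $f\sim^Be$, $b\in B$ and $g\sim_bf$. The Fixed Point axiom, normality of $[f]$ and the reduction law for $D$ give
\begin{equation}\label{step}
\vdash\ [f]C_B\varphi\ \to\ [f]\varphi\wedge D_{\uf(b)}[g]C_B\varphi .
\end{equation}
As knowledge implies truth, we get $\vdash[f]C_B\varphi\to[g]C_B\varphi$. Chaining these implications shows that all formulas $[f]C_B\varphi$ with $f\sim^Be$ are provably equivalent to $\gamma$. So (\ref{step}) yields $\vdash\gamma\to[f]\varphi\wedge D_{\uf(b)}\gamma$ for all such $f$ and all $b\in B$.
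\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
By Lemma \ref{grounded}, completeness follows once all formulas are grounded.

(1) For static $\theta$, let $r_e(\theta)$ be the static formula obtained by pushing $[e]$ through $\theta$ with the reduction laws for atoms, comparisons, $\neg$, $\wedge$ and $Cd$. All modalities are normal, so provable equivalents can be substituted for each other. Hence $\vdash[e]\theta\leftrightarrow r_e(\theta)$, by induction on $\theta$. Eliminating dynamic modalities from the inside out turns any formula into a provably equivalent static one. Static formulas are grounded, by induction.

(2) We show by induction on $\varphi$ that $\varphi$ and all formulas $[e]\varphi$ are grounded. For atoms, comparisons, $\neg$, $\wedge$ and $D_B$, use the reduction laws and the closure properties of grounded formulas. If $\varphi=C_B\psi$, then $\varphi$ is a closure of $\psi$, and by Lemma \ref{dynclosure} $[e]\varphi$ is a closure of a conjunction of formulas $[f]\psi$. If $\varphi=[f]\psi$, then $\varphi$ is grounded by the induction hypothesis for $\psi$. So is $[e;f]\psi$, which is provably equivalent to $[e]\varphi$.
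\end{proof}

\subsection{Model size and complexity}\label{app-size}

\begin{proof}[Proof of Theorem \ref{fmp}]
First let $\theta$ be a static formula with $n$ distinct subformulas, and take these as the described list. In any epistemic model, the sets $T_s:=\{\sigma\in\Sigma:s\models\sigma\}$ are types. If $s\sim_Bt$ and $s\models B\preceq C$, then $[s]_C=[t]_C$, so $s$ and $t$ agree on all formulas $C\preceq C'$ and $D_C\alpha_i$. Thus $s\sim_Bt$ implies $T_s\sim_BT_t$, and therefore the types $T_s$ form a saturated set. Together with Lemma \ref{truth}, this shows that $\theta$ is satisfiable iff it belongs to a member of some saturated set, and that it then has a model with $2^{O(n)}$ states.

To decide this, start with all types, and repeatedly delete any type that violates saturation in the current set. No member of a saturated set is ever deleted, and the final set is saturated. Each test is a reachability problem in a graph of size $2^{O(n)}$, so the total time is $2^{O(n)}$.

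Next we count the subformulas produced by the reduction. Let $\theta$ be as above, and let $\bE$ be an event model. Each formula $r_f(\theta')$, for $f\in E$ and $\theta'$ a subformula of $\theta$, adds at most $|E|$ subformulas to those arising from proper subformulas of $\theta'$. (The formula $\bot$ has two subformulas, but arises only if $|E|\ge2$.) So $r_e(\theta)$ has at most $|E|^2n$ distinct subformulas. By induction, the static equivalent of $\varphi$ has at most $|\varphi|\prod_i|E_i|^2$ distinct subformulas, where the product runs over the occurrences of dynamic modalities in $\varphi$. This bound is $2^{O(|\varphi|)}$ in general, and is $|\varphi|$ if all events are semi-public. With equal subformulas shared, the translation is computable in time polynomial in this bound.

All the upper bounds follow. For $|A|\ge2$, multi-agent $S5$ with common knowledge is already EXPTIME-hard \cite{HM}.
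\end{proof}

\section{Announcements}\label{app-announce}

\subsection{Three agents}

Put $d_1=(1,0)$ and $d_2=(0,1)$. If $d$ is one of these \emph{directions}, then $d'$ is the other. A \emph{tiling system} is a finite set $\cT$ with relations $R_{d_1},R_{d_2}\subseteq\cT^2$. A \emph{tiling} is a map $\tau:\mathbb N^2\to\cT$ with $(\tau(n),\tau(n+d))\in R_d$ for all $n$ and $d$. The existence of a tiling is $\Pi^0_1$-complete \cite{Berger}. The existence of a tiling in which a given tile $t_0$ occurs infinitely often in the bottom row is $\Sigma^1_1$-complete \cite{Harel}.

Fix distinct agents $a,b,c$. The even grid points will be $b$-classes, the odd grid points will be $c$-classes, and the unit squares will be $a$-classes. One further $a$-class, marked $*$, will meet all grid points.

\head{The formula.} Let $Z:=\mathbb Z_4^2$. For $u=(u_1,u_2)\in Z$, put $o(u):=b$ if $u_1+u_2$ is even, and $o(u):=c$ otherwise. Each atom that we use has an \emph{owner}. The \emph{colour atoms} are $p_u$ for $u\in Z$, owned by $o(u)$, and $q_z$ for $z\in Z\cup\{*\}$, owned by $a$. The \emph{tile atoms} are $t^b$ and $t^c$ for $t\in\cT$, owned by $b$ and $c$ respectively. Let $\psi$ be the conjunction of the following formulas, where $u\in Z$ and $d$ is a direction.
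\begin{itemize}
\item[(A1)] For each $x\in\{b,c\}$: exactly one colour atom and exactly one tile atom owned by $x$ are true.
\item[(A2)] $r\to K_yr$, for each atom $r$ with owner $y$.
\item[(A3)] $p_u\to\neg K_{o(u)}\neg(p_{u+d}\wedge q_z)$, for $z\in\{*,\,u,\,u-d'\}$.
\item[(A4)] $[!K_yr](x\preceq y)$, for each colour atom $r$ with owner $y$, and each $x\in\{b,c\}\setminus\{y\}$.
\item[(A5)] $q_z\to[!K_{o(u)}p_u](a\preceq o(u))$, for $z\in Z$.
\item[(A6)] $p_u\wedge p_{u+d}\to\bigvee_{(t,\hat t)\in R_d}\big(t^{o(u)}\wedge\hat t^{\,o(u+d)}\big)$.
\end{itemize}
Put
$$\varphi_\cT\ :=\ q_*\wedge p_{(0,0)}\wedge p_{(1,0)}\wedge K_a(K_b\psi\wedge K_c\psi).$$

\begin{lem}\label{tiling}
The formula $\varphi_\cT$ is satisfiable iff $\cT$ has a tiling.
\end{lem}

\begin{proof}
\emph{From a tiling $\tau$ to a model.} Name each unit square of $\mathbb Z^2$ by its lower left corner. A state is a pair $(\{n,n+d\},F)$, with $n\in\mathbb N^2$, $d$ a direction and $F\in\{*,n,n-d'\}$. So $F$ is either $*$ or one of the two squares bordering the edge. Two states are $\sim_a$-related if they have the same $F$, $\sim_b$-related if they have the same even endpoint, and $\sim_c$-related if they have the same odd endpoint. Any further agents get the identity relation.

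Let $p_u$ hold if an endpoint is congruent to $u$ modulo $4$. Let $q_*$ hold if $F=*$, and let $q_z$ hold if $F$ is a square congruent to $z$. Let $t^b$ hold if the even endpoint has tile $t$, and $t^c$ if the odd one does.

Then (A1)--(A3) hold everywhere. Formula (A4) holds because the four neighbours of a grid point are distinct modulo $4$, and so are the four squares around it. Formula (A5) holds because the four corners of a square are distinct modulo $4$. Formula (A6) holds because $\tau$ is a tiling, and adjacent points congruent to $u$ and $u+d$ differ by $d$. So $\varphi_\cT$ is true at $(\{(0,0),(1,0)\},*)$.

\smallskip
\emph{From a model to a tiling.} Let $s_0\models\varphi_\cT$ and $O:=[s_0]_a$. By (A2), $q_*$ holds throughout $O$. A \emph{point} is a $b$-class or a $c$-class that meets $O$, tagged with its agent. The formula $\psi$ holds at every state of every point. By (A1) and (A2), a point of agent $x$ has a unique \emph{colour} $u$ with $o(u)=x$, and a unique \emph{tile} $t$, such that $p_u$ and $t^x$ hold throughout it. From (A2) and (A4) we obtain:
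\begin{itemize}
\item[(U)] If two states in a point of agent $x$ satisfy the same colour atom, with owner $y\ne x$, then they are $\sim_y$-related.
\end{itemize}

Let $X$ be a point of colour $u$. By (A3), some $s\in X$ satisfies $p_{u+d}\wedge q_*$. As $X$ meets $O$, (U) gives $s\in O$. So the $o(u+d)$-class of $s$ is a point of colour $u+d$, which we call $X+d$. By (U), \emph{every state of $X$ that satisfies $p_{u+d}$ lies in $X+d$}.

We claim that $(X+d_1)+d_2=(X+d_2)+d_1$. Put $w:=u+d_1+d_2$. For $i=1,2$, formula (A3) with $z=u$ gives a state $s_i\in X$ satisfying $p_{u+d_i}\wedge q_u$. Then $s_i\in X+d_i$, and $s_1\sim_as_2$ by (U). Now apply (A3) in $X+d_i$, with direction $d_i'$ and $z=(u+d_i)-d_i=u$. We get a state $v_i\in X+d_i$ satisfying $p_w\wedge q_u$. Then $v_i\in(X+d_i)+d_i'$, and $v_i\sim_as_i$ by (U). So $v_1\sim_av_2$. Both states satisfy $K_{o(w)}p_w$ by (A2), so (A5) at $v_1$ gives $v_1\sim_{o(w)}v_2$. This proves the claim.

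Hence we can define points $X_n$, for $n\in\mathbb N^2$, by $X_{(0,0)}:=[s_0]_b$ and $X_{n+d}:=X_n+d$. Let $\tau(n)$ be the tile of $X_n$. Applying (A6) at a state of $X_n\cap X_{n+d}$ shows that $\tau$ is a tiling.
\end{proof}

\head{Recurrence.} Given $t_0\in\cT$, put $\chi_u:=p_u\wedge p_{u+d_1}$ and
$$\mathit{hor}:=\bigvee_{u\in Z}\chi_u,\qquad\mathit{left}:=\bigvee_{u\in Z}\big(\chi_u\wedge t_0^{o(u)}\big),\qquad\mathit{right}:=\bigvee_{u\in Z}\big(\chi_u\wedge t_0^{o(u+d_1)}\big),$$
$$\rho\ :=\ \mathit{left}\ \wedge\ [!\mathit{hor}]\,C_{\{b,c\}}\,[!\neg\mathit{left}]\,\neg C_{\{b,c\}}\neg\mathit{right}.$$
At a state satisfying (A1), at most one $\chi_u$ is true. The formulas $\mathit{hor}$, $\mathit{left}$ and $\mathit{right}$ are Boolean, so announcements do not change their truth values.

\begin{lem}\label{recurrence}
The formula $\varphi_\cT\wedge\rho$ is satisfiable iff some tiling has $t_0$ infinitely often in its bottom row.
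\end{lem}

\begin{proof}
Given such a tiling, shift it so that $\tau(0,0)=t_0$, and take the model of Lemma \ref{tiling}. The initial state satisfies $\mathit{left}$. After $!\mathit{hor}$, the states reachable from it by $b$- and $c$-steps lie over edges of the bottom row. Consider one with left endpoint $(i,0)$, where $\tau(i,0)\ne t_0$. Let $j>i$ be least with $\tau(j,0)=t_0$. The states over the edges between $(i,0)$ and $(j,0)$ survive $!\neg\mathit{left}$, and those over the last edge satisfy $\mathit{right}$. So $\rho$ holds.

Conversely, let $s_0\models\varphi_\cT\wedge\rho$. Take the points and the tiling $\tau$ from Lemma \ref{tiling}, and write $X_i$ for $X_{(i,0)}$. Call the states in $X_i\cap X_{i+1}$ the \emph{$i$-links}. They exist for every $i$, and they satisfy $\mathit{hor}$. An $i$-link satisfies $\mathit{left}$ iff $\tau(i,0)=t_0$, and $\mathit{right}$ iff $\tau(i+1,0)=t_0$. For $i\ge1$, a $\mathit{hor}$-state in $X_i$ satisfies $p_{u+d_1}$ or $p_{u-d_1}$, where $u$ is the colour of $X_i$. By (U), it is an $i$-link or an $(i-1)$-link.

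The state $s_0$ is a $0$-link, so $\tau(0,0)=t_0$. Suppose there is a greatest $k$ with $\tau(k,0)=t_0$, and let $s$ be a $(k+1)$-link. It is reachable from $s_0$ after $!\mathit{hor}$, and it survives $!\neg\mathit{left}$, which deletes all $k$-links. The $b$-class and the $c$-class of an $i$-link are $X_i$ and $X_{i+1}$, in some order. So, by induction along paths, every state reachable from $s$ by $b$- and $c$-steps after both announcements is an $i$-link for some $i\ge k+1$. None of these satisfies $\mathit{right}$, which contradicts $\rho$.
\end{proof}

Lemmas \ref{tiling} and \ref{recurrence} give the lower bounds in parts 2 and 3 of Theorem \ref{limit}.

\subsection{Upper bounds, and two agents}

\begin{lem}\label{translation}
Each formula of $L^!$ can be effectively translated into an equivalent formula of monadic second-order logic (MSO), and into an equivalent computable formula of $L_{\omega_1\omega}$. The signature consists of the relations $\sim_a$ and the atoms. If the only epistemic modalities are the $D_B$, there is a first-order translation.
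\end{lem}

\begin{proof}
We use induction on the formula. Comparisons and $D_B$ have first-order definitions. The relation $\sim^\cB$ is a transitive closure, which is definable in MSO and also by a countable disjunction. For $[!\theta]\varphi$, relativize the translation of $\varphi$ to that of $\theta$.

For $[e]\varphi$, recall that $\bS\otimes\bE$ consists of $|E|$ copies of $\bS$. In the translation of $\varphi$, replace each element quantifier by a quantifier over $S$ combined with a finite conjunction or disjunction over $E$. Replace each set quantifier by $|E|$ set quantifiers, and rewrite the atomic formulas using (\ref{product}).
\end{proof}

First-order satisfiability is $\Pi^0_1$. By the L\"owenheim--Skolem theorem for $L_{\omega_1\omega}$, every satisfiable formula of $L^!$ has a countable model, and the existence of a countable model of a computable infinitary formula is $\Sigma^1_1$. This completes parts 2 and 3 of Theorem \ref{limit}.

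\medskip

For part 1, call a map $\pi:\bM\to\bS$ of epistemic models a \emph{local isomorphism} if it preserves the truth values of atoms and maps each class $[u]_B$ bijectively onto $[\pi(u)]_B$.

\begin{lem}\label{local}
If $\pi$ is a local isomorphism, then $u$ and $\pi(u)$ satisfy the same formulas of $L^!$.
\end{lem}

\begin{proof}
We use induction on the formula, for all local isomorphisms at once. Atoms and Boolean cases are immediate. A comparison $B\preceq C$ holds at $u$ iff $[u]_{B\cup C}=[u]_B$, and the bijection $[u]_B\to[\pi(u)]_B$ takes $[u]_{B\cup C}$ onto $[\pi(u)]_{B\cup C}$. For $Cd$, note that paths can be both projected and lifted.

For $[!\theta]\varphi$, the induction hypothesis for $\theta$ shows that $\pi$ restricts to a local isomorphism of the restricted models. For $[e]\varphi$, the $B$-class of $(u,f)$ is $[u]_{\uf(B)}\times[f]_B$ by (\ref{product}), so $\pi\times\mathrm{id}$ is a local isomorphism. In both cases, apply the induction hypothesis for $\varphi$.
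\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}(1)]
We may assume $A=\{a,b\}$, adding an idle agent if necessary. Let $\varphi$ hold at $s_0$ in a countable model $\bS$. Form a bipartite multigraph whose vertices are the $a$-classes and the $b$-classes, tagged with their agents. Its edges are the $\{a,b\}$-classes, each joining the two vertices that contain it. Take the universal covering tree of the component containing $[s_0]_a$, that is, the tree of non-backtracking paths from this vertex.

Let $\bM$ consist of the pairs $(\varepsilon,s)$, where $\varepsilon$ is an edge of the tree and $s$ belongs to the class that $\varepsilon$ lies over. The valuation is that of $s$. Two states are $\sim_a$-related if their edges have the same endpoint over an $a$-class, and similarly for $b$. An edge of a tree is determined by its endpoints, so two states are $\sim_{\{a,b\}}$-related iff they have the same edge. Also, the edges at a vertex of the tree correspond bijectively to the edges at its image. So the second projection is a local isomorphism, and by Lemma \ref{local} $\varphi$ is satisfied in $\bM$.

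Now subdivide each edge $\varepsilon$ by a new node, and attach the states $(\varepsilon,s)$ to this node as leaves. We get a countable tree with four sorts of node: $a$-nodes, $b$-nodes, edge nodes and states. Every state is a leaf attached to an edge node, and every edge node is adjacent to exactly one $a$-node and exactly one $b$-node. Conversely, every tree satisfying these first-order conditions, with its states labelled by the atoms of $\varphi$, defines an epistemic model: two states are $\sim_x$-related iff their edge nodes have the same adjacent $x$-node. This definition is first-order as well.

By Lemma \ref{translation}, we can therefore compute an MSO sentence that holds in some countable labelled tree iff $\varphi$ is satisfiable. Satisfiability of MSO sentences over countable labelled trees is decidable by Rabin's theorem \cite{Rabin}.
\end{proof}

\end{document}
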